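\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} \emph{#2}}
\newcommand{\case}[2]{\smallskip\noindent{\bf Case #1.} \emph{#2}}

\begin{document}

\title[Global existence for a cross-attraction system]{The exact range of global existence in a degenerate two-species cross-attraction system, and asymptotics on the critical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all diffusion exponents $m_1,m_2>1$ and all masses for which every solution of the degenerate two-species cross-attraction system in $\R^d$, $d\ge3$, is global. On the two critical lines found by Carrillo and Lin, away from their intersection, the threshold is the mass of a single species. At exactly this mass finite time blow up occurs if and only if $\max\{m_1,m_2\}<2$, although the free energy is nonnegative. On and below the lines, every solution with negative free energy blows up in finite time, with no symmetry assumption. Finally, on the lines and up to the critical mass, each global solution converges in $L^1$ at an algebraic rate to a pair of Barenblatt profiles.
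\end{abstract}

\maketitle

\section{Introduction}

Two cell populations, each attracted by a chemical that the other produces, are modelled in $\R^d$, $d\ge3$, by
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u^{m_1}-\nabla\cdot(u\nabla v),\quad v=\K*w,&x\in\R^d,\ t>0,\\
w_t=\Delta w^{m_2}-\nabla\cdot(w\nabla z),\quad z=\K*u,&x\in\R^d,\ t>0,\\
u(x,0)=u_0(x),\quad w(x,0)=w_0(x),&x\in\R^d.
\end{cases}
\end{equation}
Here $m_1,m_2>1$, $\K(x)=|x|^{2-d}/((d-2)\sigma)$ and $\sigma=|\mathbb S^{d-1}|$. We also write $(u_1,u_2)=(u,w)$ and $\{i,j\}=\{1,2\}$. Throughout, the data satisfy
\begin{equation}\label{data}
0\le u_0,w_0\in L^1(\R^d;(1+|x|^2)dx)\cap L^\infty(\R^d),\qquad \nabla u_0^{m_1},\nabla w_0^{m_2}\in L^2(\R^d).
\end{equation}
The masses $M_1=\|u_0\|_1>0$ and $M_2=\|w_0\|_1>0$ are conserved. The free energy is
\[
\F[u,w]=\E_1[u]+\E_2[w]-\HH[u,w],\quad \E_i[f]=\frac1{m_i-1}\int f^{m_i},\quad \HH[f,g]=\int f\,\K*g,
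\]
and its dissipation is $\D_1+\D_2$, where $\D_i=\int_{\{u_i>0\}}u_i^{-1}|\nabla u_i^{m_i}-u_i\nabla\K*u_j|^2$.

For the one-species equation $u_t=\Delta u^m-\nabla\cdot(u\nabla\K*u)$ the critical exponent is $m_c=2-2/d$. Solutions are global if $m>m_c$ and may blow up if $m<m_c$ \cite{Su}. If $m=m_c$ there is a critical mass, and solutions with exactly this mass are global \cite{BCL}; see \cite{Yao} for their behaviour in time.

For two species, Carrillo and Lin \cite{CL1} showed that $m_c$ is replaced by two curves. Put
\[
a_i=d(m_i-1),\qquad b_i=\frac1{a_i+2}.
\]
The pair ${\bf m}=(m_1,m_2)$ is called subcritical, critical or supercritical when
\[
\max\{a_1(a_2+2),\,a_2(a_1+2)\}-d(d-2)
\]
is positive, zero or negative. This is the terminology of \cite{CL1}, because $a_1(a_2+2)-d(d-2)=d^2(m_1m_2+2m_1/d-m_1-m_2)$. The critical pairs form three sets:
\begin{align*}
&\text{Line }L_1:\quad a_1(a_2+2)=d(d-2),\quad m_2<m_c<m_1<d/2;\\
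&\text{Line }L_2:\quad a_2(a_1+2)=d(d-2),\quad m_1<m_c<m_2<d/2;\\
&\text{The point }{\bf I}=(m_c,m_c).
\end{align*}
On $L_1$, with $m_1'=m_1/(m_1-1)$, let
\begin{equation}\label{M2c}
C_*=\sup_{g\ne0}\frac{\|\K*g\|_{m_1'}}{\|g\|_1^{2/d}\|g\|_{m_2}^{1-2/d}},\qquad
M_{2c}=\Big(\frac{m_1'}{C_*}\Big)^{d/2}(m_2-1)^{-d/(2m_1')}.
\end{equation}
By duality, $M_{2c}$ is the constant of the same name in \cite{CL1}. On $L_2$ one defines $M_{1c}$ by exchanging the indices. At ${\bf I}$ we use the quantity of \cite{CL2},
\begin{equation}\label{Sigma}
\Sigma=\sup\Big\{\frac{\HH[f,g]}{\E_1[f]+\E_2[g]}:\ 0\le f,g\in L^1\cap L^{m_c},\ \|f\|_1=M_1,\ \|g\|_1=M_2\Big\}.
\end{equation}

It is proved in \cite{CL1} that solutions are global if ${\bf m}$ is subcritical, and on $L_1$ if $M_2<M_{2c}$. Blow up on and below the lines is stated there for special large data, under a condition not related to $M_{2c}$. The argument \cite[Theorem 5.3]{CL1} chooses a time $T^*$ by continuity and then shrinks the support of the data, on which $T^*$ depends, so we do not rely on it. Two problems are left open in \cite{CL1}: the sharp relation between the masses at ${\bf I}$, and the long time asymptotics on $L_1$ and $L_2$. The first was solved in \cite{CL2}, where $\Sigma<1$ is shown to give global existence and $\Sigma>1$ to allow blow up. Away from ${\bf I}$, the blow up criterion of \cite{CL2} requires $\max\{m_1,m_2\}<m_c$, which excludes both lines. Bian \cite{Bi} found a sharp criterion on the curve $1/m_1+1/m_2=1+2/d$, which lies in the supercritical region. Cai, Li and Zeng \cite{CLZ} constructed radial blow up for all supercritical ${\bf m}$ in a nondegenerate variant of \eqref{sys} on a ball. None of these works decides whether $M_{2c}$ is sharp, or what happens at the critical masses.

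Our aim is to settle all these cases. We use the solutions of \cite{CL1}.

\begin{definition}
A weak solution on $[0,T]$ is a pair of nonnegative bounded functions $u_i\in C([0,T];L^1(\R^d))$ with $u_i^{m_i}\in L^2(0,T;H^1(\R^d))$ that satisfies \eqref{sys} in distributions. It is a free energy solution if also $u_i^{m_i-1/2}\in L^2(0,T;H^1(\R^d))$ and
\begin{equation}\label{energy}
\F[u(t),w(t)]+\int_0^t(\D_1+\D_2)\,ds\le\F[u_0,w_0]\qquad\text{for }0<t<T.
\end{equation}
\end{definition}

By \cite[Theorem 4.1]{CL1}, for data \eqref{data} there are $T_{\max}\in(0,\infty]$ and a pair $(u,w)$ that is a free energy solution on $[0,T]$ for all $T<T_{\max}$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty+\|w(t)\|_\infty\to\infty$ as $t\to T_{\max}$. Lemma \ref{stab} shows that this solution is unique.

Our first result is a complete classification.

\begin{theorem}\label{main}
Let $d\ge3$, $m_1,m_2>1$ and $M_1,M_2>0$. Every solution with masses $(M_1,M_2)$ is global if and only if one of the following holds:
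\begin{itemize}
\item[$i)$] ${\bf m}$ is subcritical;
\item[$ii)$] ${\bf m}={\bf I}$ and $\Sigma\le1$;
\item[$iii)$] ${\bf m}\in L_1$, and either $M_2<M_{2c}$, or $M_2=M_{2c}$ and $m_1\ge2$;
\item[$iv)$] ${\bf m}\in L_2$, and either $M_1<M_{1c}$, or $M_1=M_{1c}$ and $m_2\ge2$.
\end{itemize}
In these cases each solution is bounded uniformly in time. In all other cases some compactly supported data with masses $(M_1,M_2)$ lead to blow up in finite time.
\end{theorem}

Thus $M_{2c}$ is the exact threshold on $L_1$, whatever $M_1$ is. In contrast with one species, the critical mass itself may produce finite time blow up. Since $m_1<d/2$, this happens on all of $L_1$ when $d=3,4$, while for $d\ge5$ both behaviours occur. The mechanism is the following. When $w$ is concentrated in a ball of radius $\ell$, a constant excess in the pressure of $u$ raises $u$ in that ball by about $\ell^{-\kappa}$, where $\kappa=(d-2)(2-m_1)/(m_1-1)$. This suggests the law $\dot\ell/\ell\approx-\ell^{-\kappa}$, which reaches $\ell=0$ exactly when $m_1<2$.

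Away from the critical masses, blow up follows from a general criterion.

\begin{theorem}\label{neg}
Let ${\bf m}$ be critical or supercritical. If $\F[u_0,w_0]<0$, then $T_{\max}<\infty$.
\end{theorem}

For $\max\{m_1,m_2\}\le m_c$ this is the classical second moment argument. In the remaining range the derivative of the second moment is not bounded above by a multiple of $\F$, and we control the excess by the dissipation.

The last result concerns the second open problem of \cite{CL1}. Denote the pressure and its inverse by
\[
P_i(s)=\frac{m_i}{m_i-1}s^{m_i-1},\qquad \beta_i(y)=\Big(\frac{m_i-1}{m_i}\,y_+\Big)^{1/(m_i-1)}.
\]
Let $\B_i(x,t)=\beta_i\big(\mu_it^{-a_ib_i}-b_i|x|^2/(2t)\big)$ be the Barenblatt solution of $\rho_t=\Delta\rho^{m_i}$, with $\mu_i$ fixed by $\|\B_i(t)\|_1=M_i$.

\begin{theorem}\label{asym}
Let ${\bf m}\in L_1$ and $M_2\le M_{2c}$. Every global solution satisfies, for $t\ge1$,
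\begin{equation}\label{rates}
\|u(t)\|_\infty\le Ct^{-db_1},\quad \|w(t)\|_\infty\le Ct^{-\alpha},\quad \alpha=\min\Big\{db_2,\frac{d(d-2)b_1}{a_2}\Big\},
\end{equation}
and, with some $\delta=\delta(d,m_1)>0$,
\begin{equation}\label{conv}
\|u(t)-\B_1(t)\|_1+\|w(t)-\B_2(t)\|_1\le Ct^{-\delta}.
\end{equation}
The symmetric statement holds on $L_2$.
\end{theorem}

In particular there is no blow up in infinite time at the critical mass. By \eqref{conv}, the decay rate of $u$ is optimal, and so is that of $w$ when $\alpha=db_2$. We do not classify the global solutions with $M_2>M_{2c}$.

Several of our tools are adapted from earlier work. Symmetrization for chemotaxis goes back to D\'iaz and Nagai \cite{DN} and rests on an inequality of Talenti \cite{Ta}. Mass comparison for the degenerate one-species equation is due to Kim and Yao \cite{KY,Yao}, and a radial comparison for two species is used in \cite{CLZ}. The uniqueness argument follows \cite{BRB}. Proving blow up through a sublinear power of the dissipation is an idea from the radial, fully parabolic theory \cite{Wi,LM}. The entropy estimate that ends the proof of \eqref{conv} is in the spirit of \cite{CT}.

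Section 2 derives uniqueness and a comparison principle from an approximated equation. Section 3 studies the extremals of the free energy. Global existence is proved in Section 4, blow up in Section 5, and Theorem \ref{asym} in Section 6.

\section{Approximated equation and mass comparison}

We write $r=|x|$ and $B_r$ for the centred ball, and $X\asymp Y$ means $cY\le X\le CY$. Let $\Phi_\epsilon(s)=(s+\epsilon)^m-\epsilon^m$. By the Hardy--Littlewood--Sobolev (HLS) inequality, $\|h\|_{-1}:=\|\nabla\K*h\|_2\le C\|h\|_{2d/(d+2)}$. For this and the standard facts on rearrangements we refer to \cite{LL}.

\begin{lemma}\label{stab}
Let $m>1$ and $\epsilon\in[0,1]$. Let $\rho,\tilde\rho,\xi,\tilde\xi\ge0$ have norm at most $L$ in $L^\infty(0,T;L^1\cap L^\infty)$. Suppose that $\rho^m,\Phi_\epsilon(\tilde\rho)\in L^2(0,T;H^1)$ and
\[
\rho_t=\Delta\rho^m-\nabla\cdot(\rho\nabla\K*\xi),\qquad
\tilde\rho_t=\Delta\Phi_\epsilon(\tilde\rho)-\nabla\cdot(\tilde\rho\nabla\K*\tilde\xi).
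\]
Then $X=\|\rho-\tilde\rho\|_{-1}^2$ satisfies, for all $n\ge2$ and with $C=C(d,m,L)$,
\begin{equation}\label{stabineq}
X'+2\|\rho-\tilde\rho\|_{m+1}^{m+1}\le C\big(nX^{1-1/n}+\|\xi-\tilde\xi\|_{-1}^2+\epsilon\big).
\end{equation}
Weak solutions of \eqref{sys} are unique. In particular, radial data give radial solutions.
\end{lemma}

\begin{proof}
Put $\varphi=\K*(\rho-\tilde\rho)$ and $V=\K*\xi$. The fluxes belong to $L^2(\R^d\times(0,T))$, so $\nabla\varphi\in H^1(0,T;L^2)$ and
\[
\tfrac12X'=-\int(\rho^m-\Phi_\epsilon(\tilde\rho))(\rho-\tilde\rho)-\int\Delta\varphi\,\nabla V\cdot\nabla\varphi+\int\tilde\rho\,\nabla\K*(\xi-\tilde\xi)\cdot\nabla\varphi.
\]
Since $0\le\Phi_\epsilon(\tilde\rho)-\tilde\rho^m\le C\epsilon$, the first term is at most $-\|\rho-\tilde\rho\|_{m+1}^{m+1}+C\epsilon$. After integration by parts, the second is at most $C\int|D^2V||\nabla\varphi|^2\le CnX^{1-1/n}$. Here we used $\|\nabla\varphi\|_\infty\le C$ and the Calder\'on--Zygmund bound $\|D^2V\|_n\le Cn$. The third is at most $CX+C\|\xi-\tilde\xi\|_{-1}^2$. As $X\le C$, this proves \eqref{stabineq}.

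Suppose that $Y'\le CnY^{1-1/n}+e$ for all $n\ge2$, where $Y,e\ge0$ and $Y(0)+\int_0^Te\le\eta$. Then $Y(t)\le(\eta^{1/n}+Ct)^n$. Letting $\eta\to0$ and then $n\to\infty$ gives $Y\to0$ uniformly on $[0,1/(2C)]$, and by repetition on $[0,T]$. For two weak solutions with the same data, we apply this to the sum of the two quantities $X$ and obtain uniqueness.
\end{proof}

Let $u_i^*$ be the symmetric decreasing rearrangement of $u_i$, and set
\[
U_i(r,t)=\int_{B_r}u_i^*(x,t)\,dx=\sup_{|E|=|B_r|}\int_Eu_i(x,t)\,dx.
\]
For $N(r,t)=e(t)+\int_{B_r}\rho$ with $\rho\ge0$ radial, and for a function $Q(r,t)$, define
\[
\LL_i[N;Q]=\partial_tN-\sigma r^{d-1}\partial_r\rho^{m_i}-\rho Q=\partial_tN-\rho\big(\sigma r^{d-1}\partial_rP_i(\rho)+Q\big).
\]
For a radial solution, testing \eqref{sys} with radial functions gives $\LL_i[\int_{B_r}u_i;\int_{B_r}u_j]=0$. In general an inequality survives.

\begin{lemma}\label{rearr}
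Every weak solution satisfies $\LL_i[U_i;U_j]\le0$ in distributions on $(0,\infty)\times(0,T)$, and $(u_i^*)^{m_i}\in L^2(0,T;H^1)$.
\end{lemma}

\begin{proof}
The second claim is the P\'olya--Szeg\H{o} inequality. For the first, take $i=1$ and $m=m_1$.

\step{1}{Approximation.} Choose smooth, compactly supported, nonnegative $\xi_\epsilon\to w$ in $L^2(0,T;L^1)$ and $\rho_{0\epsilon}\to u_0$ in $L^1$, bounded in $L^1\cap L^\infty$ uniformly in $\epsilon$ and $t$. Let $V=\K*\xi_\epsilon$. The uniformly parabolic problem
\[
\rho_t=\Delta\Phi_\epsilon(\rho)-\nabla\cdot(\rho\nabla V),\qquad\rho(0)=\rho_{0\epsilon},
\]
has a classical solution $\rho=\rho_\epsilon$ with bounded $\rho_t,\nabla\rho,D^2\rho$ \cite[Chapter V]{LSU}. It is positive for $t>0$, conserves mass and satisfies $\Phi_\epsilon(\rho)\in L^2(0,T;H^1)$. By the maximum principle it is bounded independently of $\epsilon$. Lemma \ref{stab} and the last part of its proof give $\rho_\epsilon\to u$ in $L^{m+1}(\R^d\times(0,T))$.

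\step{2}{The inequality for $\rho$.} The function $N(r,t)=\int_{B_r}\rho^*$ is locally Lipschitz. Fix $(r,t)$ where $\partial_tN$ and $\partial_r\rho^*$ exist, and put $k=\rho^*(r,t)>0$. Take $E$ with $|E|=|B_r|$ and $\{\rho>k\}\subset E\subset\{\rho\ge k\}$. The function $N(r,\tau)-\int_E\rho(\tau)$ is minimal at $\tau=t$, so $\partial_tN=\int_E\rho_t$. Since $(\rho-k)_+$ has compact support,
\[
-\int_E\nabla\cdot(\rho\nabla V)=-\int\nabla\cdot\big((\rho-k)_+\nabla V\big)+k\int_E\xi_\epsilon\le\rho^*\int_{B_r}\xi_\epsilon^*.
\]
Let $h=\Phi_\epsilon(\rho)$ and $\Gamma(s)=-\int_{\{h>s\}}\Delta h$ for $s>0$. As $\Delta h=0$ a.e.\ on each level set, $\Gamma$ is continuous and $\int_E\Delta h=-\Gamma(h^*(r))$. Also $\int_s^{s'}\Gamma=\int_{\{s<h<s'\}}|\nabla h|^2$, so $\Gamma\ge0$. Take $s'=h^*(r)$ and $s=h^*(r')$ with $r'>r$. The Cauchy--Schwarz inequality, the coarea formula and the isoperimetric inequality give
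\[
\int_s^{s'}\Gamma\ge\frac{(s'-s)^2(\sigma r^{d-1})^2}{|B_{r'}\setminus B_r|}.
\]
Letting $r'\downarrow r$ yields $\Gamma(h^*(r))\ge-\sigma r^{d-1}\partial_rh^*$. Hence
\[
\partial_tN\le\sigma r^{d-1}\partial_r\Phi_\epsilon(\rho^*)+\rho^*\int_{B_r}\xi_\epsilon^*\qquad\text{a.e.}
\]
Rearrangement does not increase $L^n$ distances, so we may let $\epsilon\to0$ in distributions.
\end{proof}

A \emph{barrier} for the species $i$ on $[t_1,t_2]$ is a continuous function $N=e(t)+\int_{B_r}\rho$, with $e\ge0$ and $\rho\ge0$ radial and bounded, such that $\partial_tN$ and $\partial_r\rho^{m_i}$ are locally integrable on $(0,\infty)\times[t_1,t_2]$. We take $e=0$ unless stated otherwise. In that case $U_i\le N$ implies $\|u_i(t)\|_\infty\le\|\rho(t)\|_\infty$.

\begin{lemma}\label{comp}
Let $(u,w)$ be a weak solution and $N_1,N_2$ be barriers on $[t_1,t_2]$. Each of the following orderings holds on $[t_1,t_2]$ if it holds at $t_1$.
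\begin{itemize}
\item[$i)$] $U_i\le N_i$ for both $i$, provided $\LL_i[N_i;N_j]\ge0$ a.e.\ on $\{N_i<M_i\}$ for both $i$.
\item[$ii)$] $U_i\le N_i$ for one given $i$, provided $\LL_i[N_i;Q]\ge0$ a.e.\ on $\{N_i<M_i\}$ for some $Q\ge U_j$. Here $e\ge0$ is allowed.
\item[$iii)$] $N_i\le\int_{B_r}u_i$ for both $i$, provided the solution is radial, and $N_i$ is bounded with $\LL_i[N_i;N_j]\le0$ a.e.\ for both $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\underline N_i$ and $\overline N_i$ be the functions claimed to be smaller and larger, with densities $\underline\rho_i$ and $\overline\rho_i$. Put $Z_i=(\underline N_i-\overline N_i)_+$. In $i)$ and $ii)$ we have $\{Z_i>0\}\subset\{N_i<M_i\}$. If $Y$ is continuous and $\partial_tY\le R\in L^1_{loc}$ in distributions, then mollification gives $\partial_t(Y_+)^2\le2Y_+R$. Therefore
\[
\partial_tZ_i^2\le2Z_i\Big[\sigma r^{d-1}\partial_r(\underline\rho_i^{m_i}-\overline\rho_i^{m_i})+(\underline\rho_i-\overline\rho_i)\underline N_j+\overline\rho_iZ_j\Big].
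\]
In $ii)$ we have $\underline N_j=U_j$ and the last term is absent.

Multiply by $r^{1-d}$ and integrate in $r$ and $t$. Since $\partial_rZ_i=\sigma r^{d-1}(\underline\rho_i-\overline\rho_i)$ on $\{Z_i>0\}$, the first term is nonpositive after integration by parts. Since $\underline N_j$ is nondecreasing in $r$ and at most $Cr^d$, the second term gives
\[
\frac1\sigma\int_0^\infty\partial_r(Z_i^2)\,\underline N_j\,r^{2-2d}\,dr\le C\int_0^\infty Z_i^2r^{1-d}\,dr.
\]
The boundary terms at $r=0$ vanish because $Z_i\le Cr^d$. Those at infinity have nonpositive limit along a sequence of radii, because $\underline\rho_i$ has bounded mass. The integral $\int_0^\infty Z_i^2r^{1-d}dr$ is finite as $d\ge3$. Gronwall's lemma, applied to the sum over the relevant indices, gives $Z_i=0$.
\end{proof}

Initial orderings will come from the following fact. If $\rho$ is radial, nonincreasing and supported in $\overline B_\ell$, with mass $M\ge M_i$, then $\int_{B_r}\rho\ge M\min\{1,(r/\ell)^d\}$. Hence
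\begin{equation}\label{dom}
U_i(r,t)\le\int_{B_r}\rho\quad\text{for all }r,\qquad\text{if }\ \|u_i(t)\|_\infty|B_\ell|\le M.
\end{equation}

\section{The free energy functional}

Put $p=1/(m_1-1)$, $q=1/(m_2-1)$ and $\gamma=(d-2)p=d(d-2)/a_1$. On $L_1$,
\begin{equation}\label{rel}
\gamma=a_2+2\in(2,d),\qquad a_2<d-2<a_1,\qquad pq>1,\qquad m_2=(1-2/d)m_1'.
\end{equation}
We use the Lagrange multiplier rule for convex problems in the following form. If $h\ge0$ minimizes $\E_i[h]-\int hV$ subject to $\|h\|_1\le M$, then
\begin{equation}\label{KKT}
h=\beta_i(V-\lambda),\qquad\lambda\ge0,\qquad\lambda(M-\|h\|_1)=0.
\end{equation}

\begin{lemma}\label{extL}
Let ${\bf m}\in L_1$. There are $\lambda>0$ and a continuous, radial, nonincreasing $g\ge0$ that attains $C_*$, has support $\overline B_1$ and mass $M_{2c}$, and satisfies
\[
g=\beta_2(\K*f-\lambda),\qquad\text{where }f=\beta_1(\K*g).
\]
\end{lemma}

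\begin{proof}
\step{1}{An extremal.} Let $1/s=2/d+1/m_1'$, so that $1<s<m_2$. The HLS and H\"older inequalities give $\|\K*g\|_{m_1'}\le C\|g\|_s\le C\|g\|_1^{2/d}\|g\|_{m_2}^{1-2/d}$. The quotient in \eqref{M2c} is invariant under dilations and multiplication by constants, and it does not decrease under rearrangement. So there is a radial nonincreasing maximizing sequence with $\|g_n\|_1=\|g_n\|_{m_2}=1$. It satisfies $g_n\le C\min\{r^{-d},r^{-d/m_2}\}\in L^s$. By Helly's theorem and dominated convergence, a subsequence converges in $L^s$. By Fatou's lemma the limit $g$ is an extremal. We multiply it by a constant so that $\|g\|_1=M_{2c}$.

\step{2}{The equation.} For $0\le h\in L^1\cap L^{m_2}$, pointwise minimization and \eqref{M2c} give
\begin{equation}\label{minF}
\min_{0\le\tilde f\in L^{m_1}}\F[\tilde f,h]=\E_2[h]-\Big\|\frac{\K*h}{m_1'}\Big\|_{m_1'}^{m_1'}\ge\E_2[h]\Big(1-\Big(\frac{\|h\|_1}{M_{2c}}\Big)^{2m_1'/d}\Big).
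\end{equation}
The minimum is attained at $\beta_1(\K*h)$, and equality holds for multiples of $g$. Thus $\F[f,g]=0$, and $g$ minimizes $\F[f,\cdot]$ subject to $\|h\|_1\le M_{2c}$. Now \eqref{KKT} gives the equation. Since $\HH[f,g]=m_1\E_1[f]$ and $\F[f,g]=0$,
\[
\lambda M_{2c}=\HH[f,g]-m_2\E_2[g]=\big(m_1-m_2(m_1-1)\big)\E_1[f]=\frac{2m_1}d\E_1[f]>0.
\]
The function $\K*f\in L^{s/(s-1)}$ is radial and decreases to zero, so the support of $g$ is a closed ball.

\step{3}{Regularity.} Suppose $g\le Cr^{-k}$ near the origin, with $k<d$. This holds for $k=d/m_2$. If $k>2$, then $f\le Cr^{-p(k-2)}$ near the origin. If also $p(k-2)>2$, then $g\le Cr^{-k'}$ with
\[
k'=q\big(p(k-2)-2\big)=d-pq(d-k).
\]
As $pq>1$, after finitely many steps one of the exponents is at most $2$. The corresponding potential is then $O(r^{-\epsilon})$ for every $\epsilon>0$, so $f$ and $g$ are bounded and their potentials are $C^1$. Finally, the scaling
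\begin{equation}\label{scal}
f_\ell=\ell^{-\gamma}f(\cdot/\ell),\qquad g_\ell=\ell^{-d}g(\cdot/\ell)
\end{equation}
preserves both equations, up to a change of $\lambda$. We use it to make the support $\overline B_1$.
\end{proof}

On $L_1$ we keep the notation \eqref{scal} and put
\[
\phi_\ell=\K*g_\ell,\qquad\phi_0=M_{2c}\K,\qquad F_\ell=\int_{B_r}f_\ell,\qquad G_\ell=\int_{B_r}g_\ell.
\]
Newton's formula $\phi_\ell(r)=\int g(y)\K(\max\{r,\ell|y|\})\,dy$ shows that $\phi_\ell\le\phi_0$, with equality for $r\ge\ell$. It also gives
\begin{equation}\label{phi}
\phi_\ell\asymp\max\{r,\ell\}^{2-d},\qquad0\le-\ell\,\partial_\ell\phi_\ell\le C\ell^{2-d}{\bf 1}_{\{r<\ell\}}.
\end{equation}
Moreover $\sigma r^{d-1}\partial_r\phi_\ell=-G_\ell$, and $\sigma r^{d-1}\partial_rP_2(g_\ell)=-F_\ell$ for $r<\ell$. Hence the barriers with densities $\rho_1=\beta_1(\phi_{\ell(t)}+h(r,t))$ and $\rho_2=g_{\ell(t)}$ satisfy
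\begin{equation}\label{ansatz}
\begin{split}
\LL_1[N_1;N_2]&=\partial_tN_1-\sigma r^{d-1}\rho_1\partial_rh,\\
\LL_2[N_2;N_1]&=g_\ell\big(F_\ell-N_1-\sigma r^d\dot\ell/\ell\big).
\end{split}
\end{equation}

We will twice use the following remark. Missing mass can be added in the form $cR^{-d}\varphi(x/R)$ with $0\le\varphi\in C_c^\infty$. This does not decrease $\HH$, and it changes $\E_i$ by $o(1)$ as $R\to\infty$.

\begin{lemma}\label{extI}
Let ${\bf m}={\bf I}$. There are continuous, radial, nonincreasing, compactly supported $f,g\ge0$ with masses $M_1,M_2$, and constants $\lambda_1,\lambda_2>0$, such that
\[
f=\beta_1(\Sigma^{-1}\K*g-\lambda_1),\qquad g=\beta_2(\Sigma^{-1}\K*f-\lambda_2).
\]
\end{lemma}

\begin{proof}
By the remark, $\Sigma$ is also the supremum over $\|f\|_1\le M_1$ and $\|g\|_1\le M_2$. Rearranging and dilating, we find a radial nonincreasing maximizing sequence with $\E_1+\E_2=1$. It is dominated by $C\min\{r^{-d},r^{-d/m_c}\}\in L^{2d/(d+2)}$. As in Lemma \ref{extL}, a subsequence converges to a maximizer $(f,g)$ of the relaxed problem. This pair minimizes $\E_1+\E_2-\Sigma^{-1}\HH$, so \eqref{KKT} gives the equations with $\lambda_i\ge0$. If $\lambda_1=0$, then $f\ge cr^{-d}$ for large $r$, contradicting $f\in L^1$. Thus $\lambda_1>0$, and likewise $\lambda_2>0$. The masses are therefore $M_1,M_2$ and the supports are compact. Step 3 above applies with $p=q=d/(d-2)$.
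\end{proof}

\begin{lemma}\label{negdata}
Suppose that ${\bf m}$ is supercritical, or ${\bf m}\in L_1$ and $M_2>M_{2c}$, or ${\bf m}={\bf I}$ and $\Sigma>1$. Then there are nonnegative $u_0,w_0\in C_c^\infty(\R^d)$ with masses $M_1,M_2$ and $\F[u_0,w_0]<0$.
\end{lemma}

\begin{proof}
By the remark, it suffices to find a nonnegative pair in $C_c^\infty$ with negative energy and masses at most $M_1,M_2$. At ${\bf I}$ this follows from \eqref{Sigma} by density.

On $L_1$, use \eqref{minF} with $h=(M_2/M_{2c})g$. By density we obtain $\tilde f,\tilde g\in C_c^\infty$ with $\F[\tilde f,\tilde g]<0$ and $\|\tilde g\|_1\le M_2$. The scaling \eqref{scal} multiplies $\F$ by $\ell^{-a_2}$ and $\|\tilde f\|_1$ by $\ell^{d-\gamma}$, and it preserves $\|\tilde g\|_1$. We take $\ell$ small.

In the supercritical case $D:=m_1+m_2-m_1m_2>2\max\{m_1,m_2\}/d$. In particular $1/m_1+1/m_2>1$. So for $0\le\varphi\in C_c^\infty$, $\varphi\ne0$, the pair $(A^{1/m_1}\varphi,A^{1/m_2}\varphi)$ has negative energy when $A$ is large. The scaling $u_i\mapsto\ell^{-2m_j/D}u_i(\cdot/\ell)$ multiplies all three terms of $\F$ by the same factor. As $\ell\to0$ it sends both masses to zero.
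\end{proof}

\section{The global existence}

The subcritical case and the cases $\Sigma<1$ and $M_2<M_{2c}$ of the next theorem are known \cite{CL1,CL2}. We include them because the barriers give short proofs.

\begin{theorem}\label{glob}
In the cases $i)$--$iv)$ of Theorem \ref{main} we have $T_{\max}=\infty$. Except possibly at the critical mass on $L_1$ or $L_2$, the solution is bounded uniformly in time.
\end{theorem}

\begin{proof}
Let $\mu=P_1(\|u_0\|_\infty)$. In each case we give densities $\rho_1,\rho_2$ whose barriers satisfy Lemma \ref{comp} $i)$ on every bounded time interval. The initial ordering holds for small $\ell$, either by \eqref{dom} or because $\rho_1\ge\beta_1(\mu)=\|u_0\|_\infty$. By symmetry we may omit $L_2$.

\case{1}{${\bf m}$ is subcritical.} We may assume $a_1(a_2+2)>d(d-2)$, that is, $a_2+2>\gamma$. Take $\rho_2=c\,\ell^{-d}(1-r^2/\ell^2)_+^q$ with mass $M_2$, and $\rho_1=\beta_1(\K*\rho_2+\mu)$. Then $\LL_1=0$. For $r<\ell\le1$,
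\[
\sigma r^{d-1}\partial_rP_2(\rho_2)+N_1\le\big(-c\,\ell^{-a_2-2}+C\ell^{-\gamma}\big)r^d.
\]
So $\LL_2\ge0$ for small $\ell$.

\case{2}{${\bf m}={\bf I}$ and $\Sigma\le1$.} Take $\rho_1=\ell^{-d}f(\cdot/\ell)$ and $\rho_2=\ell^{-d}g(\cdot/\ell)$, with $f,g$ from Lemma \ref{extI}. Then $\LL_i[N_i;N_j]=(\Sigma^{-1}-1)\rho_iN_j\ge0$.

\case{3}{${\bf m}\in L_1$ and $\vartheta:=M_2/M_{2c}<1$.} Take $\rho_2=\vartheta g_\ell$ and $\rho_1=\beta_1(\vartheta\phi_\ell+\mu)$. Then $\LL_1=0$ and $\LL_2=\rho_2(\vartheta^{1/q}F_\ell-N_1)$. On $B_\ell$ we have $\rho_1\le(\vartheta+C\mu\ell^{d-2})^pf_\ell$. Since $p>1/q$, it follows that $\LL_2\ge0$ for small $\ell$.

\case{4}{${\bf m}\in L_1$, $M_2=M_{2c}$ and $m_1\ge2$.} Use \eqref{ansatz} with $h=\mu$ and $\ell(t)=\ell_0e^{-kt}$, where $\ell_0\le1$ is small. By \eqref{phi}, $\LL_1=\partial_tN_1\ge0$. As $p\le1$, the function $\beta_1$ is concave on $(0,\infty)$. Hence on $B_\ell$
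\[
\rho_1-f_\ell\le\mu\beta_1'(\phi_\ell)\le\mu\beta_1'(\phi_0(1))=:C_0.
\]
Therefore $\LL_2\ge g_\ell\,\sigma r^d(k-C_0/d)$, which is nonnegative for $k=C_0/d$.

\smallskip
In all cases the solution is bounded on bounded time intervals, so $T_{\max}=\infty$. In Cases 1--3 the barriers do not depend on time.
\end{proof}

\section{Blow up}

Let $I_i(t)=\int|x|^2u_i$ and $I=I_1+I_2$. Test \eqref{sys} with truncations of $|x|^2$. Since $\nabla\K*u_j$ is bounded, $I_i$ stays finite for $t<T_{\max}$ and
\begin{equation}\label{vir1}
I_i'=2d\int u_i^{m_i}+2\int u_i\,x\cdot\nabla\K*u_j.
\end{equation}
Adding these and using $x\cdot\nabla\K=(2-d)\K$ gives the identity of \cite[Lemma 5.1]{CL1},
\begin{equation}\label{vir}
\tfrac12I'=a_1\E_1[u]+a_2\E_2[w]-(d-2)\HH[u,w].
\end{equation}
The key to Theorem \ref{neg} is the next inequality. Its constant does not depend on $w$.

\begin{lemma}\label{key}
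Let $m_1>m_c$. Let $0\le u,w\in L^1\cap L^\infty$ with $w\ne0$ and $u^{m_1}\in H^1$, and let $v=\K*w$. Then, with $C=C(d,m_1,\|u\|_1)$,
\[
\int u\,(P_1(u)-v)_+\le C\D_1^\theta,\qquad\theta=\frac d{2(d+p)}<\frac12.
\]
\end{lemma}

\begin{proof}
\step{1}{A weighted Sobolev inequality.} Let $0\le s<1$ and $\eta\in C_c^\infty$. Testing $-\Delta v\ge0$ with $v^{s-1}\eta^2$ gives
\[
(1-s)\int v^{s-2}|\nabla v|^2\eta^2\le2\int v^{s-1}\eta\,\nabla v\cdot\nabla\eta.
\]
Hence $\|v^{s/2-1}\eta\nabla v\|_2\le\frac2{1-s}\|v^{s/2}\nabla\eta\|_2$, and so $\|\nabla(v^{s/2}\eta)\|_2\le\frac1{1-s}\|v^{s/2}\nabla\eta\|_2$. By the Sobolev inequality,
\begin{equation}\label{sob}
\int v^{\frac{sd}{d-2}}|\eta|^{\frac{2d}{d-2}}\le C(d,s)\Big(\int v^s|\nabla\eta|^2\Big)^{\frac d{d-2}}.
\end{equation}
Since $v$ is bounded, this extends to $\eta\in H^1$.

\step{2}{Application to $\chi=P_1(u)-v$.} For $k>0$ put
\[
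\chi_k=(\chi-k)_+=\big(P_1(\max\{u,\beta_1(k)\})-v-k\big)_+.
\]
This function vanishes outside a set of finite measure and belongs to $H^1\cap L^\infty$. Moreover $\int u|\nabla\chi_k|^2\le\D_1$. We use the two values $s=0$ and $s=p(d-2)/d$. Both satisfy $s\le p$, and both satisfy $s<1$ because $m_1>m_c$. Take $\eta=\chi_k^{1+(p-s)/2}$ in \eqref{sob}. On $\{\chi>k\}$ both $v$ and $\chi_k$ are at most $P_1(u)$, so
\[
v^s|\nabla\eta|^2\le Cv^s\chi_k^{p-s}|\nabla\chi_k|^2\le Cu|\nabla\chi_k|^2.
\]
With $n=2(d+p)/(d-2)$, the two choices of $s$ give
\[
\int\chi_k^{n+p}+\int v^p\chi_k^n\le C\D_1^{d/(d-2)}.
\]
Let $k\to0$ and note that $u=\beta_1(v+\chi)\le C(v^p+\chi_+^p)$. We obtain $\int u\chi_+^n\le C\D_1^{d/(d-2)}$. H\"older's inequality, $\int u\chi_+\le\|u\|_1^{1-1/n}(\int u\chi_+^n)^{1/n}$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Write $\F_0=\F[u_0,w_0]<0$ and assume $m_1\ge m_2$. If $m_1\le m_c$, then $a_1,a_2\le d-2$. In that case \eqref{vir} and \eqref{energy} give $I'\le2(d-2)\F_0$, so $T_{\max}<\infty$.

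Let $m_1>m_c$. As ${\bf m}$ is not subcritical, $a_2+2\le\gamma<d$. Using $\gamma m_1=\gamma+d-2$, we rewrite \eqref{vir} as
\[
\tfrac12I'=(\gamma-2)\F[u,w]+(d-\gamma)\int u\,(P_1(u)-v)-(\gamma-2-a_2)\E_2[w].
\]
Put $y(t)=|\F_0|+\int_0^t\D_1\,ds$. Then $\F[u(t),w(t)]\le-y(t)$ by \eqref{energy}. Since $1/\theta=2+2p/d$, Lemma \ref{key} and Young's inequality give
\[
I'\le-2(\gamma-2)y+C(y')^\theta\le-(\gamma-2)y+Cy'y^{-1-2p/d}\qquad\text{for a.e. }t.
\]
Integrating, we find
\[
0\le I(t)\le I(0)+C|\F_0|^{-2p/d}-(\gamma-2)|\F_0|\,t\qquad\text{for }t<T_{\max},
\]
with $C=C(d,m_1,M_1)$. Hence $T_{\max}<\infty$.
\end{proof}

At $M_2=M_{2c}$ the free energy is nonnegative by \eqref{minF}, so a different argument is needed.

\begin{theorem}\label{critblow}
Let ${\bf m}\in L_1$ with $m_1<2$. For $M_2=M_{2c}$ and any $M_1>0$, there are radial, compactly supported data satisfying \eqref{data} for which $T_{\max}<\infty$.
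\end{theorem}

\begin{proof}
\step{1}{The barriers.} Here $p>1$, so $\beta_1$ is convex and $C^1$. Put
\[
\kappa=\gamma-(d-2)=(d-2)(p-1)\in(0,2),\qquad\nu=\min\{\kappa,d-\gamma\},\qquad\psi(r)=r^\kappa-Ar^2.
\]
Since $\gamma<d$, the function $\beta_1(\phi_0+1+\psi)$ is integrable, and its integral tends to zero as $A\to\infty$. Fix $A$ so that this integral is less than $M_1$. Then fix $r_0\in(0,1)$ so that $\psi'\ge\frac\kappa2r^{\kappa-1}$ on $(0,r_0]$. On this interval $0\le\psi\le1$.

For $\epsilon,T\in(0,1)$ and $0\le t<T$, let
\[
\ell(t)=\big(\epsilon\nu(T-t)\big)^{1/\nu},\qquad h(r,t)=1-\frac t{2T}+\psi(r).
\]
Then $\dot\ell/\ell=-\epsilon\ell^{-\nu}$. We require $T\le r_0^\nu/\nu$, so that $\ell\le r_0$. Consider the barriers in \eqref{ansatz} and write $Y=\phi_\ell+h$. By \eqref{phi},
\begin{equation}\label{Y}
Y\ge\phi_\ell+\tfrac12,\qquad Y\asymp\max\{r,\ell\}^{2-d}\qquad\text{for }r\le r_0.
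\end{equation}
The constants $c,C$ below do not depend on $\epsilon$, $T$ or $t$.

\step{2}{The second equation.} On $B_\ell$, convexity gives $\rho_1-f_\ell\ge\frac12\beta_1'(\phi_\ell)\ge c\,\ell^{-\kappa}$. Since $\nu\le\kappa$,
\[
\LL_2\le g_\ell\,r^d\big(\sigma\epsilon\ell^{-\nu}-c\,\ell^{-\kappa}\big)\le0
\]
for small $\epsilon$.

\step{3}{The first equation.} By \eqref{phi}, \eqref{Y} and $\nu\le d-\gamma$,
\[
\int_{B_r}\beta_1'(Y)\,\partial_t\phi_\ell\le C\epsilon\,\ell^{-\nu-\gamma}\min\{r,\ell\}^d\le C\epsilon\min\{r/\ell,1\}^d.
\]
Therefore
\[
\LL_1\le C\epsilon\min\{r/\ell,1\}^d-\frac1{2T}\int_{B_r}\beta_1'(Y)-\sigma r^{d-1}\rho_1\psi'.
\]
For $r\le r_0$ we have
\[
\sigma r^{d-1}\rho_1\psi'\ge c\,r^{d-2+\kappa}\max\{r,\ell\}^{-\gamma}=c\min\{r/\ell,1\}^\gamma.
\]
As $\gamma<d$, it follows that $\LL_1\le0$ there for small $\epsilon$. We now fix $\epsilon$.

For $r>r_0$ we use $\rho_1\le\beta_1(\phi_0+1+\psi)$. The right side is bounded on $[r_0,\infty)$ and has compact support. Hence
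\[
\LL_1\le C-\frac1{2T}\,\beta_1'(1/2)\,|B_{r_0}|\le0
\]
once $T$ is small.

\step{4}{Conclusion.} Let $w_0=g_{\ell(0)}$. Let $u_0$ be the sum of $\rho_1(\cdot,0)$ and a radial function in $C_c^\infty$, with disjoint support, that carries the remaining mass. These data have masses $M_1$ and $M_{2c}$. They satisfy \eqref{data}, because $r^{\kappa-1}\in L^2_{loc}(\R^d)$. The solution is radial, and Lemma \ref{comp} $iii)$ gives
\[
\int_{B_{\ell(t)}}w(x,t)\,dx\ge M_{2c}\qquad\text{for }t<\min\{T,T_{\max}\}.
\]
Since $\ell(t)\to0$ as $t\to T$, we must have $T_{\max}\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{glob} gives global existence in the cases $i)$--$iv)$. It also gives uniform bounds, except at the critical mass on the lines, where they follow from Lemma \ref{decay} below. Up to exchanging the species, every other case is covered by Theorem \ref{critblow}, or by Lemma \ref{negdata} together with Theorem \ref{neg}.
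\end{proof}

\section{Long time asymptotics}

In this section ${\bf m}\in L_1$, $M_2\le M_{2c}$ and $(u,w)$ is a global solution. Constants may depend on the solution. We begin with a rough decay estimate.

\begin{lemma}\label{decay}
For $t\ge0$ we have $\|u(t)\|_\infty\le C(1+t)^{-\gamma/d}$ and $\|w(t)\|_\infty\le C(1+t)^{-1}$.
\end{lemma}

\begin{proof}
\step{1}{The solution falls below the extremal.} Since $\gamma<d$, there is $R>1$ with $\int_{B_R\setminus B_1}\beta_1(\phi_0/2)\ge M_1$. Put $\eta=\phi_0(R)/4$ and $\mu_0=P_1(\|u_0\|_\infty)+\eta$. For $\ell\in(0,1]$ and $\mu(t)=\mu_0-c_1t\ge-\eta$, let
\[
Y=\phi_\ell+\mu(t)-\eta r^2/R^2\qquad\text{for }r\le R,
\]
and extend $Y$ to $r>R$ by its value at $R$. Let $N$ be the barrier with density $\rho=\beta_1(Y)$.

On $[0,R]$ we have $2\eta\le\phi_\ell/2\le Y\le C\phi_\ell$. Thus $N(R,t)\ge M_1$, and $\rho\asymp\max\{r,\ell\}^{-\gamma}$ uniformly in $\ell$ and $t$. For $r<R$ it follows that
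\[
\int_{B_r}\beta_1'(Y)\le\frac p{2\eta}\int_{B_r}\rho\le Cr^d\rho(r,t).
\]
So there is $c_1>0$, independent of $\ell$, such that
\[
\LL_1[N;G_\ell]=-c_1\int_{B_r}\beta_1'(Y)+2\eta R^{-2}\sigma r^d\rho\ge0\qquad\text{for }r<R.
\]
Put $t_0=(\mu_0+\eta)/c_1$. The function $w$ is bounded on $[0,t_0]$, so by \eqref{dom} we can now fix $\ell$ with $U_2\le G_\ell$ on $[0,t_0]$. Since $\rho(\cdot,0)\ge\|u_0\|_\infty$, Lemma \ref{comp} $ii)$ gives $U_1\le N$ on $[0,t_0]$. Hence
\begin{equation}\label{below}
U_1(r,t_0)\le\int_{B_r}\beta_1(\phi_\ell-\eta),\qquad U_2(r,t_0)\le G_\ell(r)\qquad\text{for all }r.
\end{equation}
For $r>R$ the first bound holds because its right side is at least $M_1$.

\step{2}{An expanding barrier.} Let $\epsilon=\eta/(2\phi_\ell(0))$, and put
\[
\rho_1^0=\beta_1\big((1+\epsilon)\phi_\ell-\eta\big),\qquad\rho_2^0=g_\ell,\qquad N_i^0=\int_{B_r}\rho_i^0.
\]
Both densities have compact support, and $U_i(\cdot,t_0)\le N_i^0$ by \eqref{below}. There is $c_2>0$ such that
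\[
\sigma r^{d-1}\partial_rP_i(\rho_i^0)+N_j^0\le-c_2r^d\qquad\text{on }\{\rho_i^0>0\}.
\]
Indeed, the left side equals $-\epsilon G_\ell$ for $i=1$. For $i=2$ it equals $N_1^0-F_\ell$, and $\rho_1^0\le\beta_1(\phi_\ell-\eta/2)<f_\ell$ on $\overline B_\ell$.

Take $\rho_1=s^{-\gamma}\rho_1^0(r/s)$ and $\rho_2=s^{-d}\rho_2^0(r/s)$ with $s=s(t)\ge1$ increasing. Since $\gamma<d$, scaling gives
\[
\partial_tN_i\ge-\sigma r^d\rho_i\,\dot s/s,\qquad\rho_i\big(\sigma r^{d-1}\partial_rP_i(\rho_i)+N_j\big)\le-c_2s^{-d}r^d\rho_i.
\]
So $\LL_i[N_i;N_j]\ge0$ for $s^d=1+dc_2(t-t_0)/\sigma$. Lemma \ref{comp} $i)$ gives the claim.
\end{proof}

\begin{lemma}\label{smooth}
Let $t>0$ and $S=\sup_{[t/2,t]}\|u_j\|_\infty$. Then, with $C$ independent of $t$,
\[
\|u_i(t)\|_\infty\le C\big(t^{-db_i}+S^{(d-2)/a_i}\big).
\]
\end{lemma}

\begin{proof}
On $[t/2,t]$ we have $U_j\le Q:=\min\{M_j,S|B_r|\}$. Put $\zeta(r)=\int_r^\infty Q(s)\sigma^{-1}s^{1-d}ds$, so that $\zeta(0)\le CS^{(d-2)/d}$. For $\tau\in(t/2,t]$ define $\mu(\tau)$ and $R(\tau)$ by
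\[
\mu=\zeta(0)+C_1(\tau-t/2)^{-a_ib_i},\qquad\beta_i(\mu)|B_R|=M_i.
\]
Let $Y=\zeta+\mu(2-r^2/R^2)$ for $r\le R$, extended by its value at $R$. Let $N$ be the barrier with density $\beta_i(Y)$. Then $\mu\le Y\le3\mu$ and $N(R,\tau)\ge M_i$. As $R$ increases in time, $\partial_\tau Y\ge-2|\dot\mu|$ for $r<R$. Using $R^{-2}=c\mu^{2/a_i}$, we get
\[
\LL_i[N;Q]\ge\beta_i(\mu)\,r^d\big(c\mu^{1+2/a_i}-C|\dot\mu|/\mu\big)\qquad\text{for }r<R.
\]
Since $|\dot\mu|\le C_1^{-1-2/a_i}\mu^{2+2/a_i}$, the right side is nonnegative for large $C_1$. For $\tau$ close to $t/2$ we have $\beta_i(\mu)\ge\|u_i(\tau)\|_\infty$. Lemma \ref{comp} $ii)$, started at such a time, gives $\|u_i(t)\|_\infty\le\beta_i(3\mu(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Below, $\delta>0$ depends only on $d$ and $m_1$ and may decrease from line to line. It suffices to consider large $t$. Recall that $b_2=1/\gamma$ and $b_1<1/d<b_2$. By \eqref{rel},
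\begin{equation}\label{a1a2}
a_1a_2=d(d-2)-2a_1<(d-2)^2.
\end{equation}

\step{1}{Decay rates.} Suppose $\|u(t)\|_\infty\le Ct^{-k}$ with $k>0$. Lemma \ref{smooth} gives the rate $\min\{db_2,k(d-2)/a_2\}$ for $w$. Since $db_2(d-2)/a_1=1>db_1$, a second application gives the rate
\[
\min\{db_1,\ k(d-2)^2/(a_1a_2)\}
\]
for $u$. We start from Lemma \ref{decay}. By \eqref{a1a2}, the rate $db_1$ is reached after finitely many steps. One more application proves \eqref{rates}.

We claim that
\begin{equation}\label{alpha}
\alpha>1,\qquad\alpha(d-1)/d>1-b_1.
\end{equation}
If $\alpha=d/\gamma$, this follows from $\gamma<d$ and $\gamma(a_1+1)=d(d-2)+\gamma<(d-1)(a_1+2)$. If $\alpha=d(d-2)b_1/a_2$, then by \eqref{a1a2} the two inequalities are equivalent to $a_1>a_2$ and $2a_1-a_2>d-2$. Both hold by \eqref{rel}.

\step{2}{Comparison with Barenblatt profiles.} Let $\mathcal N_i(r,t)=\int_{B_r}\B_i$. This function is nonincreasing in $t$ and satisfies $\LL_i[\mathcal N_i;0]=0$. For $t\ge t_0\ge1$ we apply Lemma \ref{comp} $ii)$ to $\mathcal N_i(r,t-t_0+\tau)+e(t)$, where $e(t_0)=0$. This requires $\dot e\ge\B_i(t-t_0+\tau)\,U_j$. The initial ordering follows from \eqref{dom} if $\tau^{db_i}\|u_i(t_0)\|_\infty\le c$.

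For $i=1$ we have $\B_1U_2\le\B_1|B_r|\,\|w\|_\infty\le CM_1t^{-\alpha}$. So we may take $\tau$ small and $e\le Ct_0^{1-\alpha}$. For $i=2$ we have $\B_2U_1\le CM_1(t-t_0+\tau)^{-d/\gamma}$. So we may take $\tau=ct_0^{\alpha\gamma/d}$ and $e\le C\tau^{1-d/\gamma}$. Thus for $t>t_0$
\begin{equation}\label{barcomp}
\begin{split}
U_1(r,t)&\le\mathcal N_1(r,t-t_0)+Ct_0^{1-\alpha},\\
U_2(r,t)&\le\mathcal N_2(r,t-t_0)+Ct_0^{-\alpha(1-\gamma/d)}.
\end{split}
\end{equation}

\step{3}{Internal energies.} Write $m=m_i$ and $\B=\B_i(t-t_0)$. Convexity and the layer cake formula for $(u_i^*)^{m-1}$ give
\[
\int u_i^m-\int\B^m\le m\int(u_i^*)^{m-1}(u_i^*-\B)\le m\|u_i\|_\infty^{m-1}\sup_r\Big(U_i-\int_{B_r}\B\Big).
\]
Note that $\int\B_i^{m_i}(t)=Ct^{-a_ib_i}$. Take $t_0=t^{1-\epsilon}$ and use \eqref{rates} and \eqref{barcomp}. For $i=1$ the right side is at most $Ct^{-a_1b_1-(1-\epsilon)(\alpha-1)}$. For $i=2$ it is at most $Ct^{-\alpha(d-2)/d+\epsilon\alpha}$, and
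\[
\alpha(d-2)/d>1-2/d>1-2/\gamma=a_2b_2.
\]
For small $\epsilon$ we conclude that
\begin{equation}\label{intener}
\int u_i^{m_i}(t)\le(1+Ct^{-\delta})\int\B_i^{m_i}(t),\qquad i=1,2.
\end{equation}

\step{4}{Second moments.} Let $J_i(t)=\int|x|^2\B_i=Ct^{2b_i}$, so that $J_i'=2d\int\B_i^{m_i}$. By \eqref{rates} and \eqref{alpha},
\[
\|\nabla v\|_\infty\le CM_2^{1/d}\|w\|_\infty^{(d-1)/d}\le Ct^{b_1-1-\delta}.
\]
Then \eqref{vir1} and \eqref{intener} give
\[
I_1'\le(1+Ct^{-\delta})J_1'+Ct^{b_1-1-\delta}I_1^{1/2}.
\]
Using $I_1^{1/2}\le t^{-b_1}I_1+t^{b_1}$ and Gronwall's lemma, we get $I_1\le Ct^{2b_1}$. Inserting this bound yields $I_1\le(1+Ct^{-\delta})J_1$. Next, \eqref{vir} and \eqref{intener} give $I'\le(1+Ct^{-\delta})(J_1'+J_2')$. Since $b_1<b_2$, we obtain $I_2\le I\le(1+Ct^{-\delta})J_2$.

\step{5}{Convergence.} Write $m=m_i$ and $\B=\B_i(t)$. By Steps 3 and 4,
\[
H:=\E_i[u_i]-\E_i[\B]+\frac{b_i}{2t}(I_i-J_i)\le Ct^{-a_ib_i-\delta}.
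\]
The functions $u_i$ and $\B$ have the same mass, and $P_i(\B)=(\mu_it^{-a_ib_i}-b_i|x|^2/(2t))_+$. Hence
\[
H\ge\int\Big(\frac{u_i^m-\B^m}{m-1}-P_i(\B)(u_i-\B)\Big)\ge c\int_{\{u_i<\B\}}\B^{m-2}(\B-u_i)^2.
\]
Since $(2-m)/(m-1)>-1$, the integral $\int_{\{\B>0\}}\B^{2-m}$ is finite, and by scaling it equals $Ct^{a_ib_i}$. The Cauchy--Schwarz inequality now gives
\[
\|u_i-\B\|_1^2=4\Big(\int(\B-u_i)_+\Big)^2\le CHt^{a_ib_i}\le Ct^{-\delta}.
\]
This proves \eqref{conv}.
\end{proof}

\end{document}
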